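\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tri}{\mathcal{D}}
\newcommand{\nbox}{\mathcal{B}^{(n)}}
\newcommand{\fold}{\mathbf{F}}
\newcommand{\m}{\vec{m}}
\newcommand{\e}{\vec{e}}

\begin{document}

\title{Courant-sharpness of Neumann 2-rep-tiles by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Band, Bersudsky and Fajman, of the Courant-sharp Neumann eigenvalues of the isosceles right triangle and of the $n$-dimensional boxes with edge ratios $2^{1/n}$. An even eigenfunction of such a domain can be folded to an eigenfunction of a lower eigenvalue. We show that folding never increases the nodal deficiency, so that every positive Courant-sharp eigenvalue descends to an odd one. Each domain has at most two odd candidates, and a few explicit nodal counts complete the classification.
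\end{abstract}

\maketitle

\section{Introduction}

\noindent Courant's theorem of 1923 bounds by $k$ the number of nodal domains of a $k$-th Laplacian eigenfunction \cite{Cou}. An eigenfunction for which equality holds is called \emph{Courant-sharp}. A planar domain has only finitely many Courant-sharp eigenvalues, as shown by Pleijel for the Dirichlet problem \cite{Ple} and by Polterovich for the Neumann problem with piecewise analytic boundary \cite{Pol}. Interest in listing them grew after Helffer, Hoffmann-Ostenhof and Terracini related them to spectral minimal partitions \cite{HHT}. Complete lists were obtained, among others, by B\'erard and Helffer for the Dirichlet equilateral triangle \cite{BH}, and by Helffer and Persson Sundqvist for the Neumann square and for balls \cite{HS1,HS2}. More examples are surveyed in \cite{BNH}.

Band, Bersudsky and Fajman \cite{BBF} solved the Neumann problem for the isosceles right triangle and for a family of boxes. These domains are \emph{2-rep-tiles}: a mirror of symmetry cuts each of them into two halves similar to the whole. An even eigenfunction may therefore be \emph{folded}, that is, restricted to one half and rescaled. The proof in \cite{BBF} has to exclude eigenvalues which can be folded arbitrarily many times. To do so it constructs a sequence of common nodal sets, the $k$-frames, and compares multiplicities with those of mixed boundary value problems on the cells of these frames. For the triangle it then solves the mixed problems on selected cells and treats two further infinite families of eigenvalues separately.

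In the present work all of these steps are replaced by one observation: \emph{the fold of a Courant-sharp eigenfunction is Courant-sharp}. Once the odd eigenvalues are understood, it remains to exclude by hand a single even eigenvalue for each domain (two for the rectangle). The case analysis for the boxes also shrinks to a few lines. The only analytic ingredient is the usual proof of Courant's theorem, which we include.

Several ingredients are borrowed. The folding map, the parity of eigenvalues, the treatment of the odd eigenvalues of the triangle by a lattice shift, and the comparison of a lattice box with an ellipsoid all come from \cite{BBF}; we prove what we need of them. Running Courant's argument within a symmetry class goes back to Leydold \cite{Ley}, and the resulting bounds in the even and odd classes appear in \cite[Section 3]{HS1}. Our addition is to use that equality in Courant's bound forces equality in both classes at once, and that for a 2-rep-tile the even class is again the original problem. A different hereditary property, under which Courant-sharpness passes to unions of nodal domains, is due to Ancona, Helffer and Hoffmann-Ostenhof \cite{AHH}. In our situation the mirror cuts through nodal domains.

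The rest of this section fixes notation and states the theorems. Section \ref{sec:fold} establishes the descent for all the domains simultaneously. Section \ref{sec:tri} treats the triangle and Section \ref{sec:box} the boxes.

\subsection{Notations and Preliminaries}

Let $\Omega\subset\R^n$ be a bounded open convex set. All functions are real. A Neumann eigenfunction with eigenvalue $\lambda$ is a non-zero $\varphi\in H^1(\Omega)$ such that
\begin{equation}\label{eq:weak}
\int_\Omega\nabla\varphi\cdot\nabla w=\lambda\int_\Omega\varphi w\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
The eigenvalues, repeated according to multiplicity, are $0=\lambda_1<\lambda_2\le\lambda_3\le\cdots$. The \emph{spectral position} of an eigenvalue $\lambda$ is
\[
N(\lambda):=1+\left|\{j\mid\lambda_j<\lambda\}\right|.
\]
The \emph{nodal domains} of $\varphi$ are the connected components of $\Omega\setminus\varphi^{-1}(0)$. Their number is $\nu(\varphi)$, and the \emph{nodal deficiency} is
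\[
\delta(\varphi):=N(\lambda)-\nu(\varphi).
\]
If $\delta(\varphi)=0$, both $\varphi$ and $\lambda$ are called \emph{Courant-sharp}. The eigenvalue $0$ always is. We write $\N_0=\{0,1,2,\dots\}$ and denote the standard basis of $\Z^n$ by $\e_1,\dots,\e_n$.

\subsection{Main results}

We give new proofs of the two main theorems of \cite{BBF}.

\begin{thm}\label{thm:tri}
A Neumann eigenvalue of the isosceles right triangle is Courant-sharp if and only if it is one of $\lambda_1,\lambda_2,\lambda_3,\lambda_4,\lambda_6$.
\end{thm}

\begin{thm}\label{thm:box}
For $n\ge2$, let $\nbox\subset\R^n$ be a box whose edge lengths satisfy $l_j/l_{j+1}=2^{1/n}$ for $1\le j<n$. Its Courant-sharp Neumann eigenvalues are exactly $\lambda_1,\lambda_2,\lambda_4,\lambda_6$ if $n=2$, and exactly $\lambda_1,\lambda_2$ if $n\ge3$.
\end{thm}

\section{Eigenfunction folding and nodal deficiency}\label{sec:fold}

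From now on $\Omega$ is the triangle (with $n=2$) or one of the boxes, and
\[
q:=2^{2/n},\qquad\text{so that}\quad 1<q\le2,\quad q^n=4.
\]
For each domain we fix a scaling, a reflection $R$ preserving it, and the standard orthogonal basis of eigenfunctions $\varphi_{\m}$, indexed by a set $\Q\subseteq\N_0^n$.

The triangle is $\tri=\{0<y<x<\pi\}$, with $R(x,y)=(\pi-y,\pi-x)$. Its eigenfunctions are those of the square $(0,\pi)^2$ which are symmetric in $x$ and $y$. Thus $\Q=\{\m\in\N_0^2\mid m_1\ge m_2\}$ and
\[
\varphi_{\m}=\cos(m_1x)\cos(m_2y)+\cos(m_2x)\cos(m_1y),\qquad\lambda_{\m}=m_1^2+m_2^2 .
\]
Here $\varphi_{\m}\circ R=(-1)^{m_1+m_2}\varphi_{\m}$.

The box is $\nbox=\prod_{j=1}^n(0,l_j)$ with $l_j=\pi q^{-(j-1)/2}$, and $R$ replaces $x_1$ by $\pi-x_1$. We have $\Q=\N_0^n$ and
\[
\varphi_{\m}=\prod_{j=1}^n\cos\frac{\pi m_jx_j}{l_j},\qquad\lambda_{\m}=\sum_{j=1}^nq^{j-1}m_j^2 .
\]
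Here $\varphi_{\m}\circ R=(-1)^{m_1}\varphi_{\m}$.

A function $u$ is \emph{even} if $u\circ R=u$ and \emph{odd} if $u\circ R=-u$, and we give $\m\in\Q$ the parity of $\varphi_{\m}$. The mirror of $R$ cuts $\Omega$ into two open halves; let $\frac12\Omega$ be one of them. There is a similarity $U$ of ratio $q^{-1/2}$ from $\Omega$ onto $\frac12\Omega$. This is clear for the triangle, while the half box has edge lengths $(l_2,\dots,l_n,l_1/2)=q^{-1/2}(l_1,\dots,l_n)$. The \emph{fold} of an even function $u$ is
\[
\fold u:=u\circ U .
\]

\begin{lem}\label{lem:fold}
\leavevmode
\begin{enumerate}
\item The eigenfunctions of a given eigenvalue are either all even or all odd. We call the eigenvalue even or odd accordingly.
\item For every $\lambda$, folding is a linear bijection from the even solutions of \eqref{eq:weak} onto the solutions of \eqref{eq:weak} with $\lambda/q$ in place of $\lambda$.
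\end{enumerate}
\end{lem}

\begin{proof}
(1) We must check that $\lambda_{\m}$ determines the parity of $\m$. For the triangle, $\lambda_{\m}\equiv m_1+m_2\pmod 2$. For the box, $X^n-2$ is irreducible by Eisenstein's criterion, so $\Z[2^{1/n}]\cong\Z[X]/(X^n-2)$. The ring homomorphism to $\Z/2\Z$ given by $X\mapsto0$ sends $\lambda_{\m}$ to $m_1\bmod2$.

(2) The map $\fold$ is a bijection from the even functions in $H^1(\Omega)$ onto $H^1(\Omega)$, its inverse being rescaling followed by even reflection. It preserves $\int uw$ and divides $\int\nabla u\cdot\nabla w$ by $q$. The claim follows, because for even $\varphi$ it suffices to test \eqref{eq:weak} with even $w$.
\end{proof}

Fix an eigenfunction $\varphi$ with eigenvalue $\lambda$. For a nodal domain $D$, let $\varphi_D$ equal $\varphi$ on $D$ and $0$ elsewhere. Set
\[
V:=\operatorname{span}\{\varphi_D\mid D\text{ a nodal domain of }\varphi\},\qquad
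E:=\operatorname{span}\{\varphi_{\m}\mid\lambda_{\m}<\lambda\},
\]
so that $\dim V=\nu(\varphi)$ and $\dim E=N(\lambda)-1$. Let $P:V\to E$ be the restriction to $V$ of the $L^2$-orthogonal projection onto $E$. Courant's argument takes the following form.

\begin{lem}\label{lem:courant}
The kernel of $P$ is $\R\varphi$. Consequently $\delta(\varphi)=\dim E-\dim PV$.
\end{lem}

\begin{proof}
Every eigenfunction is a trigonometric polynomial. In particular $\varphi$ is Lipschitz and real analytic, and its zero set has measure zero. A segment from a point of $D$ to a point of $\Omega\setminus D$ contains a zero of $\varphi$. Hence $\varphi_D$ is Lipschitz too, and $V\subset H^1(\Omega)$. For a finite sum $u=\sum c_D\varphi_D$, take $w=\sum c_D^2\varphi_D$ in \eqref{eq:weak} to get
\[
\int_\Omega|\nabla u|^2=\int_\Omega\nabla\varphi\cdot\nabla w=\lambda\int_\Omega\varphi w=\lambda\int_\Omega u^2 .
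\]
If $Pu=0$, the eigenfunction expansion of $u$ involves only eigenvalues $\ge\lambda$, so this identity places $u$ in the eigenspace of $\lambda$. Then, for any one nodal domain $D$, the function $u-c_D\varphi$ is analytic and vanishes on $D$, hence on $\Omega$. Thus $\ker P\subseteq\R\varphi$, and $V$ is finite-dimensional. Finally, $\varphi=\sum_D\varphi_D$ belongs to $V$ and is orthogonal to $E$.
\end{proof}

Splitting this formula by parity gives the main step of the proof.

\begin{prop}\label{prop:main}
Let $\varphi$ be an eigenfunction with eigenvalue $\lambda$.
\begin{enumerate}
\item If $\varphi$ is even, then $0\le\delta(\fold\varphi)\le\delta(\varphi)$.
\item If $\varphi$ is odd and Courant-sharp, then $\lambda$ is simple, and
\begin{equation}\label{eq:shift}
\lambda_{\m+\e_1}\le\lambda\qquad\text{for every even }\m\in\Q\text{ with }\lambda_{\m}<\lambda .
\end{equation}
\end{enumerate}
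\end{prop}

\begin{proof}
In both cases $R$ permutes the nodal domains, and $\varphi_D\circ R=\pm\varphi_{R(D)}$. So $V=V^+\oplus V^-$ and $E=E^+\oplus E^-$ split into even and odd parts. Even functions are orthogonal to odd ones, so $PV^\pm\subseteq E^\pm$. By Lemma \ref{lem:courant},
\begin{equation}\label{eq:split}
\delta(\varphi)=(\dim E^+-\dim PV^+)+(\dim E^--\dim PV^-),
\end{equation}
and both brackets are non-negative.

(1) A function in $V^+$ is determined by its restriction to $\frac12\Omega$. This restriction is a constant multiple of $\varphi$ on each component of $\frac12\Omega\setminus\varphi^{-1}(0)$, and there are $\nu(\fold\varphi)$ such components. As $\varphi\in V^+$, we get $\dim PV^+\le\nu(\fold\varphi)-1$. Lemma \ref{lem:fold}(2) gives $\dim E^+=N(\lambda/q)-1$. The first bracket in \eqref{eq:split} is therefore at least $\delta(\fold\varphi)$, which is non-negative by Lemma \ref{lem:courant}.

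(2) Now $\varphi$ has opposite signs on $D$ and $R(D)$, so the nodal domains are exchanged in pairs and $\dim V^+=\dim V^-$. Both brackets in \eqref{eq:split} vanish and $\ker P\subseteq V^-$, whence
\[
\dim E^+=\dim V^+=\dim V^-=\dim E^-+1 .
\]
An odd $\m$ has $m_1\ge1$, and for the triangle $m_1>m_2$. Thus $\m\mapsto\m-\e_1$ is an injection
\[
\{\m\in\Q\text{ odd}\mid\lambda_{\m}\le\lambda\}\longrightarrow\{\m\in\Q\text{ even}\mid\lambda_{\m}<\lambda\}.
\]
By Lemma \ref{lem:fold}(1) the first set has $\dim E^-+d$ elements, where $d\ge1$ is the multiplicity of $\lambda$. The second has $\dim E^+=\dim E^-+1$ elements. Hence $d=1$ and the injection is onto, which is \eqref{eq:shift}.
\end{proof}

\begin{cor}\label{cor:descent}
Every positive Courant-sharp eigenvalue has the form $q^k\mu$ with $k\in\N_0$, where $\mu$ is an odd eigenvalue and all of $\mu,q\mu,\dots,q^k\mu$ are Courant-sharp.
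\end{cor}

\begin{proof}
Fold a Courant-sharp eigenfunction repeatedly, for as long as it is even. By Proposition \ref{prop:main}(1) it stays Courant-sharp. Each fold divides the eigenvalue by $q$, and positive eigenvalues are at least $1$, so the process stops. By Lemma \ref{lem:fold}(1) it stops at an odd eigenvalue.
\end{proof}

\section{Proof of Theorem \ref{thm:tri}}\label{sec:tri}

\subsection{The odd eigenvalues}

\begin{lem}\label{lem:tri}
If $\lambda$ is an odd Courant-sharp eigenvalue of $\tri$, then $\lambda=1$.
\end{lem}

\begin{proof}
Write $\lambda=a^2+b^2$ with $a>b\ge0$ and $a+b$ odd. If $b\ge1$, the even point $\m=(a,b-1)$ has $\lambda_{\m}<\lambda$ and $\lambda_{\m+\e_1}=\lambda+2(a-b)+2$. If $b=0$ and $a\ge3$, the even point $\m=(a-1,2)$ has $\lambda_{\m}=\lambda-2a+5<\lambda$ and $\lambda_{\m+\e_1}=\lambda+4$. Both contradict \eqref{eq:shift}, so $(a,b)=(1,0)$.
\end{proof}

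\subsection{Concluding the proof}

By Corollary \ref{cor:descent} and Lemma \ref{lem:tri}, the positive Courant-sharp eigenvalues form an initial segment of the sequence $1,2,4,8,16,\dots$. The eigenvalues up to $16$, listed with multiplicity, are
\[
0,\ 1,\ 2,\ 4,\ 5,\ 8,\ 9,\ 10,\ 13,\ 16 .
\]
Put $s=x+y$ and $t=x-y$, so that $\tri=\{0<t<s<2\pi-t\}$. The five relevant eigenfunctions are products, and their nodal domains are the cells which a square grid cuts out of $\tri$. We count the cells in each strip between consecutive nodal lines $y=\mathrm{const}$ or $t=\mathrm{const}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\lambda&\m&\frac12\varphi_{\m}&\nu(\varphi_{\m})&N(\lambda)\\ \hline
1&(1,0)&\cos(s/2)\cos(t/2)&2&2\\
2&(1,1)&\cos x\cos y&2+1=3&3\\
4&(2,0)&\cos s\cos t&3+1=4&4\\
8&(2,2)&\cos2x\cos2y&3+2+1=6&6\\
16&(4,0)&\cos2s\cos2t&5+3+1=9&10
\end{array}
\]
Thus $1,2,4,8$ are Courant-sharp, and the simple eigenvalue $16$ is not. Together with $0$, the Courant-sharp eigenvalues are exactly $\lambda_1,\lambda_2,\lambda_3,\lambda_4,\lambda_6$. \qed

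\section{Proof of Theorem \ref{thm:box}}\label{sec:box}

For the boxes, the product form of the basis eigenfunctions gives
\begin{equation}\label{eq:product}
\nu(\varphi_{\m})=\prod_{j=1}^n(m_j+1).
\end{equation}

\subsection{The odd eigenvalues}

\begin{lem}\label{lem:box}
If $\lambda$ is an odd Courant-sharp eigenvalue of $\nbox$, then either $\lambda=1$, or $n=2$ and $\lambda=3$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:main}(2), $\lambda=\lambda_{\m}$ is simple. So $\varphi_{\m}$ is Courant-sharp, and exactly $N(\lambda)=\nu(\varphi_{\m})$ points of $\Q$ have eigenvalue at most $\lambda$. By \eqref{eq:product}, the points of $\prod_j\{0,\dots,m_j\}$ account for all of them. The point $(m_j+1)\e_j$ is not among these, hence
\begin{equation}\label{eq:axes}
\lambda<q^{j-1}(m_j+1)^2\qquad(1\le j\le n).
\end{equation}
Write $a=m_1$ and $b=m_2$. Since $\lambda\ge a^2+qb^2$, the cases $j=1,2$ give
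\[
qb^2<2a+1,\qquad a^2<q(2b+1).
\]
If $b\le1$, then $a^2<6$. If $b\ge2$, then $a^2<qb^2+q<2a+3$. Either way $a<3$. As $a$ is odd, $a=1$, and \eqref{eq:axes} yields $\lambda<4=q^n$.

Let $k$ be the largest index such that $m_1,\dots,m_k$ are all non-zero. Then $\lambda<q^k$: we have just shown this if $k=n$, and otherwise it is \eqref{eq:axes} with $j=k+1$. If $k=1$, then $\lambda<q$ forces $\m=\e_1$ and $\lambda=1$. If $k\ge2$, then
\[
q^{k-2}+q^{k-1}\le\lambda<q^k,\qquad\text{so}\qquad q(q-1)>1 .
\]
For $n\ge3$ this is false, since $q\le4^{1/3}<\frac85$. Hence $n=2$, and $\lambda=1+2b^2<4$ with $b\ge1$ gives $\lambda=3$.
\end{proof}

\subsection{Concluding the proof}

By Corollary \ref{cor:descent} and Lemma \ref{lem:box}, the positive Courant-sharp eigenvalues consist of an initial segment of $1,q,q^2,\dots$ and, when $n=2$, an initial segment of $3,6,12,\dots$.

For every $n$ the three lowest eigenvalues are $0,1,q$. They are simple and correspond to $\vec0,\e_1,\e_2$. Both $\varphi_{\e_1}$ and $\varphi_{\e_2}$ have two nodal domains. So $\lambda_2=1$ is Courant-sharp and $\lambda_3=q$ is not. This ends the first segment and settles the case $n\ge3$.

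For $n=2$ the eigenvalues $m_1^2+2m_2^2$ up to $12$, listed with multiplicity, are
\[
0,\ 1,\ 2,\ 3,\ 4,\ 6,\ 8,\ 9,\ 9,\ 11,\ 12 .
\]
The simple eigenvalues $\lambda_4=3$, $\lambda_6=6$ and $\lambda_{11}=12$ correspond to $(1,1)$, $(2,1)$ and $(2,2)$. By \eqref{eq:product} their nodal counts are $4$, $6$ and $9$. Hence the second segment consists of $\lambda_4$ and $\lambda_6$. \qed

\end{document}
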